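\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\geqslant}
\newcommand{\les}{\leqslant}
\newcommand{\lesa}{\lesssim}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\lr}[1]{\langle #1 \rangle}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{A Short Proof of Long Range Scattering for the Thirring Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the long range scattering theorem of Candy and Lindblad for the cubic Dirac equation on $\RR^{1+1}$. The main simplification is a monotonicity formula for the weighted charge outside a light cone.
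\end{abstract}

\maketitle

\section{Introduction}

The massive Thirring model \cite{Thirring} is the system
\begin{equation}\label{eq:thirring}
\begin{split}
 (\p_t+\p_x)u &= iv+i|v|^2u,\\
 (\p_t-\p_x)v &= iu+i|u|^2v
\end{split}
\end{equation}
for complex valued functions $u,v$ on $\RR^{1+1}$. We prescribe $(u,v)=(f,g)$ at time $t=1$.

The Cauchy problem has global solutions in $H^1$ by Delgado \cite{Delgado}, and in $L^2$ by Candy \cite{Candy}. The pointwise behaviour of small solutions was found by Candy and Lindblad \cite{CL}. The later works of Saalmann \cite{Saalmann} and He--Liu--Qu \cite{HLQ} allow rougher data as well as solitons, but they require the inverse scattering transform and a steepest descent analysis of Riemann--Hilbert problems. The argument of \cite{CL} is the simplest one we know of, and the purpose of this note is to simplify it. The result is the following, where $\lr{x}=(1+x^2)^{1/2}$ and implicit constants depend only on $N$.

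\begin{theorem}[Candy--Lindblad]\label{thm:main}
For every $N\g1$ there is $\epsilon_0>0$ with the following property. If
$$ \epsilon:=\big\|\lr{x}^{3+\frac N2}f\big\|_{H^{N+4}}+\big\|\lr{x}^{3+\frac N2}g\big\|_{H^{N+4}}\les\epsilon_0, $$
then the solution of \eqref{eq:thirring} obeys
\begin{equation}\label{eq:extdecay}
 |u(t,x)|+|v(t,x)|\lesa\epsilon\lr{x}^{-\frac N2}\qquad\text{for } 1\les t\les\lr{x}.
\end{equation}
Moreover, there are bounded continuous functions $f_\pm:(-1,1)\to\CC$ such that, uniformly in $t\g\lr{x}$ and with $\rho=\sqrt{t^2-x^2}$,
\begin{align*}
 u(t,x)&=\frac{1}{\sqrt{t-x}}\Big(e^{i\rho+i|f_+(\frac xt)|^2\ln\rho}f_+\big(\tfrac xt\big)+e^{-i\rho+i|f_-(\frac xt)|^2\ln\rho}f_-\big(\tfrac xt\big)+\mc{O}\big(\epsilon\rho^{-\frac12}\big)\Big),\\
 v(t,x)&=\frac{1}{\sqrt{t+x}}\Big(e^{i\rho+i|f_+(\frac xt)|^2\ln\rho}f_+\big(\tfrac xt\big)-e^{-i\rho+i|f_-(\frac xt)|^2\ln\rho}f_-\big(\tfrac xt\big)+\mc{O}\big(\epsilon\rho^{-\frac12}\big)\Big).
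\end{align*}
\end{theorem}

This is \cite[Theorem 1.1]{CL} with one constant corrected. The arXiv version of that paper has the phase $2|f_\pm|^2\ln\rho$, because the identity $UV=\frac14\big((U+V)^2-(U-V)^2\big)$ is used there with $\frac12$ in place of $\frac14$. The coefficient above agrees with \cite[Theorem 1.1]{Saalmann}, and Remark \ref{rem:phase} shows that no other value is possible.

In the exterior region $t\les\lr{x}$, the proof in \cite{CL} turns \eqref{eq:thirring} into a Klein--Gordon system with derivatives in the nonlinearity. Following Klainerman \cite{Klainerman}, it contracts the energy momentum tensor with the weights $(t+|x|)^{N-j}(|x|-t+1)^j$, chooses a combination in which the bulk terms have a sign, and feeds the resulting pointwise decay back into a bootstrap. None of these steps is needed here. To the right of a light ray, the left-moving component $v$ dissipates a weighted charge, and the second equation in \eqref{eq:thirring} bounds $u$ by one derivative of $v$. The dissipation therefore controls the whole solution and absorbs the nonlinearity at each fixed time, before any decay is known. This is Lemma \ref{lem:mono}. It gives both \eqref{eq:extdecay} and the data for the interior problem.

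The ingredients of this argument have a history. The dissipation is a form of Alinhac's ghost weight \cite{Alinhac}. The weight $2+|x|-t$ is used by Huneau--Stingo \cite{HS}, and for Dirac fields by Zhang \cite{Zhang}, who also uses the bulk term to estimate nonlinearities. Recovering an undamped component from a damped one is familiar from \cite{SK}. For the linear equation, our chain of inequalities is a first order counterpart of the one in \cite{Klainerman}, and we extract decay from it as in Dafermos--Rodnianski \cite{DR}.

In the interior region $t\g\lr{x}$ we keep the scheme of \cite{CL}, which goes back to \cite{Delort,LS}: a slowly growing energy on hyperboloids is combined with an ODE along rays. We shorten the ODE step by using the integrating factor of Hayashi--Naumkin \cite{HN}. One integration by parts then gives the uniform bound and the convergence together, with no need for explicit correction terms or a separate equation for the modulus.

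Apart from Sobolev embedding and Gronwall's inequality, we use two textbook facts, for which see \cite[Chapters 13 and 16]{Taylor}. The first is the product estimate
\begin{equation}\label{eq:product}
 \|h_1h_2\|_{H^3}\lesa\|h_1\|_{L^\infty}\|h_2\|_{H^3}+\|h_1\|_{H^3}\|h_2\|_{L^\infty}.
\end{equation}
The second is that semilinear symmetric hyperbolic systems on the line are locally well-posed in $H^k$ for $k\g1$, have finite speed of propagation, and have solutions which persist in $H^k$ for as long as they are bounded. Since the potentials $|u|^2$ and $|v|^2$ are real, integrating \eqref{eq:thirring} along characteristics gives $\|u(t)\|_{L^\infty}+\|v(t)\|_{L^\infty}\les e^{t-1}(\|f\|_{L^\infty}+\|g\|_{L^\infty})$. Thus $H^k$ solutions of \eqref{eq:thirring} are global.

\section{Exterior Region}

Set $\psi=(u,v)$ and $L_\pm=\p_t\pm\p_x$. Then \eqref{eq:thirring} reads $\mc{D}\psi=F$, where
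$$ \mc{D}\phi=(L_+\phi_1-i\phi_2,\ L_-\phi_2-i\phi_1),\qquad F=(i|v|^2u,\ i|u|^2v). $$
Every $C^1$ function $\phi=(\phi_1,\phi_2)$ satisfies the charge identity
\begin{equation}\label{eq:charge}
 L_+|\phi_1|^2+L_-|\phi_2|^2=2\Re\big(\phi^\dagger\mc{D}\phi\big).
\end{equation}
Let $Z=t\p_x+x\p_t$, and let $\Omega=\diag(Z-\frac12,Z+\frac12)$ be the corresponding boost of spinors (cf.\ \cite{Bachelot}). From $L_\pm Z=(Z\pm1)L_\pm$ we get
$$ \mc{D}\Omega=\diag\big(Z+\tfrac12,Z-\tfrac12\big)\mc{D}. $$

Let $\mc{V}$ be either of the families $\{\p_t,\p_x\}$ and $\{\p_t,\p_x,\Omega\}$. Put $|\phi|_j^2=\sum_\Gamma|\Gamma\phi|^2$, where $\Gamma$ runs over all ordered products of at most $j$ members of $\mc{V}$, including the identity. Each $\Gamma$ is diagonal, so this sum splits into the contributions of the two components, and we write $|\psi|_j^2=|u|_j^2+|v|_j^2$. Adding a constant to $Z$ changes these quantities only by bounded factors. Hence the Leibniz rule is available, and $|\mc{D}\Gamma\psi|\lesa|F|_j$ for each such $\Gamma$.

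Suppose that $j\g3$. When at most $j$ derivatives fall on a cubic term, two of its factors receive at most $\lfloor j/2\rfloor\les j-2$ derivatives each. Summing \eqref{eq:charge} over $\phi=\Gamma\psi$, we find that smooth solutions satisfy
\begin{equation}\label{eq:higher}
 L_+|u|_j^2+L_-|v|_j^2\les C|\psi|_{j-2}^2|\psi|_j^2,\qquad j\g3.
\end{equation}

We work on the half line $x\g t-1$, with the weight $q=x-t+2\g1$ and the energies
$$ E_{j,p}(t)=\int_{t-1}^\infty q^p\,|\psi|_j^2\,dx,\qquad p\g0. $$
Since $q$ increases with $x$, integrating $\p_x|\psi|_{j-1}^2$ from $x$ to infinity gives
\begin{equation}\label{eq:sobolev}
 q^p|\psi|_{j-1}^2\les2E_{j,p}(t)\qquad\text{for }x\g t-1.
\end{equation}

\begin{lemma}[Monotonicity]\label{lem:mono}
Let $j\g3$ and $p\g1$. There are $c,\delta>0$, depending only on $j$ and $p$, such that every solution of \eqref{eq:thirring} with $C_c^\infty$ data and $E_{j,p}(1)<\delta$ satisfies
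$$ \frac{d}{dt}E_{j,p}\les-c\,E_{j-1,p-1}\qquad\text{for all }t\g1. $$
\end{lemma}

\begin{proof}
The left side of \eqref{eq:higher} equals $L_+|\psi|_j^2-2\p_x|v|_j^2$. Both the weight and the half line are transported by $L_+$, so
$$ \frac{d}{dt}E_{j,p}=\int_{t-1}^\infty q^pL_+|\psi|_j^2\,dx
 \les-2p\int_{t-1}^\infty q^{p-1}|v|_j^2\,dx+CE_{j,p}\sup_{x\g t-1}|\psi|_{j-2}^2. $$
Here we integrated by parts and discarded the boundary term $-2|v|_j^2(t,t-1)$. By \eqref{eq:sobolev}, the supremum is at most $2E_{j-1,p-1}$.

Consider a time at which $E_{j,p}\les1$, so that $|\psi|_{j-1}^2\les2$ on the half line. The second equation in \eqref{eq:thirring} says that $u=-iL_-v-|u|^2v$, and therefore
$$ |\psi|_{j-1}\lesa|v|_j+|u|_{j-1}^2|v|_{j-1}\lesa|v|_j. $$
At such a time we thus have
$$ \frac{d}{dt}E_{j,p}\les\big(-2c+2CE_{j,p}\big)E_{j-1,p-1} $$
for some $c>0$. Take $\delta=\min\{1,\frac{c}{2C}\}$. The asserted inequality holds as long as $E_{j,p}<\delta$. It prevents $E_{j,p}$ from increasing, so it holds for all time.
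\end{proof}

We now apply the lemma once with each of the two families.

\begin{theorem}\label{thm:ext}
Under the hypothesis of Theorem \ref{thm:main}, the bound \eqref{eq:extdecay} holds. In addition, with $(u_k,v_k)=\Omega^k\psi$,
\begin{equation}\label{eq:flux}
 \sum_{k=0}^3\int_\RR\Big[\big(1-\tfrac xt\big)|u_k|^2+\big(1+\tfrac xt\big)|v_k|^2\Big]_{t=\lr{x}}\,dx\lesa\epsilon^2.
\end{equation}
\end{theorem}

\begin{proof}
We may assume that $f,g\in C_c^\infty$. Indeed, if we approximate the data in the weighted norm, the solutions converge in $C([1,T];H^4)$ for every $T$. By the equation, their space-time derivatives of order at most three then converge locally uniformly. Both bounds pass to the limit, the second by Fatou's lemma. Note also that $\{1\les t\les\lr{x}\}$ is covered by $\{x\g t-1\}$ and its mirror image, and that the reflection $(u,v)(t,x)\mapsto(v,u)(t,-x)$ preserves \eqref{eq:thirring} and changes $\p_x$ and $\Omega$ only by a sign.

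Let $K=\lceil N\rceil+3\les N+4$. At $t=1$, we use \eqref{eq:thirring} to replace time derivatives by space derivatives. For $|I|\les K$, the nonlinear terms that arise in $\p_{t,x}^I\psi$ contain only derivatives of $f,g$ of order less than $K$, and these are bounded by Sobolev embedding. Hence
\begin{equation}\label{eq:data}
 \sum_{|I|\les K}\int_\RR\lr{x}^{N+6}\,|\p_{t,x}^I\psi(1,x)|^2\,dx\lesa\epsilon^2.
\end{equation}

First take $\mc{V}=\{\p_t,\p_x\}$ and write $E_j=E_{j,j}$. For $3\les j\les K$ we have $E_j(1)\lesa\epsilon^2$ by \eqref{eq:data}. Lemma \ref{lem:mono} shows that these energies are nonincreasing, and that
$$ t\,E_{j-1}(2t)\les\int_t^{2t}E_{j-1}(s)\,ds\lesa E_j(t),\qquad4\les j\les K. $$
Descending from $j=K$ we obtain $E_j(t)\lesa\epsilon^2t^{j-K}$, and in particular $E_3(t)\lesa\epsilon^2t^{-N}$. For $x\g t-1$ we have $\lr{x}\les t+q$, so \eqref{eq:sobolev} gives
$$ \lr{x}^N|\psi|^2\lesa(t^N+q^N)|\psi|^2\lesa t^NE_3(t)+E_K(t)\lesa\epsilon^2. $$
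Together with the reflection, this proves \eqref{eq:extdecay}.

Next take $\mc{V}=\{\p_t,\p_x,\Omega\}$. At $t=1$ each $\Omega$ costs a factor $\lr{x}$. As $N+6\g7$, the bound \eqref{eq:data} gives $\int_\RR\lr{x}|\psi|_3^2(1,x)\,dx\lesa\epsilon^2$, and so $E_{3,1}(1)\lesa\epsilon^2$. By \eqref{eq:sobolev} and Lemma \ref{lem:mono},
$$ \int_1^\infty\!\!\int_{t-1}^\infty|\psi|_1^2|\psi|_3^2\,dx\,dt\les2\int_1^\infty E_{2,0}\,E_{3,1}\,dt\lesa E_{3,1}(1)^2\lesa\epsilon^4, $$
and the same holds on the mirror image. Now integrate \eqref{eq:higher}, with $j=3$, over $\{1\les t\les h(x)\}$, where $h(x)=\min\{\lr{x},T\}$. The divergence theorem yields
$$ \int_\RR\Big[(1-h')|u|_3^2+(1+h')|v|_3^2\Big]_{t=h(x)}dx\les\int_\RR|\psi|_3^2(1,x)\,dx+C\epsilon^4\lesa\epsilon^2. $$
The integrand on the left is nonnegative, and $h'=x/t$ where $\lr{x}<T$. Letting $T\to\infty$ gives \eqref{eq:flux}.
\end{proof}

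\section{Hyperbolic Coordinates}

The region $t\g\lr{x}$ is parametrised by $t\pm x=\rho e^{\pm y}$, with $\rho\g1$ and $y\in\RR$. In these coordinates $x/t=\tanh y$, $\p_y=Z$, and $\rho\p_\rho\pm\p_y=(t\pm x)L_\pm$. As in \cite{CL}, we use the unknowns
$$ U=\sqrt{t-x}\;u,\qquad V=\sqrt{t+x}\;v. $$
Since $L_\pm(t\mp x)=0$, they satisfy
\begin{equation}\label{eq:UV}
\begin{split}
 (\rho\p_\rho+\p_y)U&=i\rho V+i|V|^2U,\\
 (\rho\p_\rho-\p_y)V&=i\rho U+i|U|^2V.
\end{split}
\end{equation}
Let $\mc{E}(\rho)=\|(U,V)(\rho)\|_{H^3_y}$. We have $\p_y^kU=\sqrt{t-x}\,u_k$ and $\p_y^kV=\sqrt{t+x}\,v_k$, while $dy=dx/t$ on the hyperboloid $\rho=1$. Thus \eqref{eq:flux} says precisely that
\begin{equation}\label{eq:initial}
 \mc{E}(1)\lesa\epsilon.
\end{equation}

To remove the mass term, let $a_\pm=\frac12e^{\mp i\rho}(U\pm V)$ and $a=(a_+,a_-)$, so that
\begin{equation}\label{eq:invert}
 U=e^{i\rho}a_++e^{-i\rho}a_-,\qquad V=e^{i\rho}a_+-e^{-i\rho}a_-,\qquad|U|^2+|V|^2=2|a|^2.
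\end{equation}
The cubic terms combine to give
$$ \tfrac12\big(|V|^2U\pm|U|^2V\big)=\pm\tfrac12\,\overline{(U\pm V)}\,UV=e^{\mp i\rho}\,\overline{a_\pm}\,\big(e^{\pm2i\rho}a_\pm^2-e^{\mp2i\rho}a_\mp^2\big), $$
and hence \eqref{eq:UV} becomes
\begin{equation}\label{eq:a}
 \rho\,\p_\rho a_\pm=i|a_\pm|^2a_\pm-e^{\mp2i\rho}\p_ya_\mp-ie^{\mp4i\rho}\,\overline{a_\pm}\,a_\mp^2.
\end{equation}
The first term on the right only rotates $a_\pm$. We remove it by setting
$$ \Theta_\pm(\rho,y)=\int_1^\rho|a_\pm(s,y)|^2\,\frac{ds}{s},\qquad\sigma_\pm=e^{-i\Theta_\pm}a_\pm. $$
Then $|\sigma_\pm|=|a_\pm|$, and only oscillatory terms remain:
\begin{equation}\label{eq:sigma}
 \p_\rho\sigma_\pm=-e^{\mp2i\rho}b_\pm-e^{\mp4i\rho}c_\pm,\qquad
 b_\pm=\frac1\rho e^{-i\Theta_\pm}\p_ya_\mp,\qquad
 c_\pm=\frac i\rho e^{-i\Theta_\pm}\,\overline{a_\pm}\,a_\mp^2.
\end{equation}

\section{Interior Region}

The rest of Theorem \ref{thm:main} follows from a single estimate.

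\begin{lemma}\label{lem:int}
If $\epsilon_0$ is small enough, then for all $1\les\rho_1\les\rho_2$,
\begin{equation}\label{eq:cauchy}
 \|\sigma_\pm(\rho_2)-\sigma_\pm(\rho_1)\|_{L^2_y\cap L^\infty_y}\lesa\epsilon\rho_1^{-\frac12}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:initial}, the local theory for \eqref{eq:UV} gives a solution in $C([1,\rho^*);H^3_y)$, where $\rho^*=\infty$ unless its $H^3$ norm is unbounded as $\rho\to\rho^*$. By uniqueness in domains of dependence, this solution is $(U,V)$. Let $M(\rho)=\|(U,V)(\rho)\|_{L^\infty_y}$. After a Fourier transform in $y$, the linear part of \eqref{eq:UV} is an ODE with a skew-Hermitian matrix, so its flow preserves the $H^3_y$ norm. Duhamel's formula and \eqref{eq:product} therefore give
$$ \mc{E}(\rho)\les\mc{E}(1)+C_0\int_1^\rho M(s)^2\mc{E}(s)\,\frac{ds}{s},\qquad1\les\rho<\rho^*. $$

Fix $0<\eta\les1$ with $C_0\eta^2\les\frac12$, and suppose that $M\les\eta$ on an interval $[1,T]$ with $T<\rho^*$. Put $A=|a|+|\p_ya|+|\p_y^2a|$. Sobolev embedding and Gronwall's inequality show that on $[1,T]$
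\begin{equation}\label{eq:growth}
 \|A(\rho)\|_{L^2_y\cap L^\infty_y}\lesa\mc{E}(\rho)\lesa\epsilon\rho^{\frac12}.
\end{equation}
Since $|a|\les1$, we have $|\p_\rho\Theta_\pm|\les1/\rho$, and \eqref{eq:a} and its $y$ derivative give $|\p_\rho a|+|\p_\rho\p_ya|\lesa A/\rho$. Consequently
$$ |b_\pm|+|c_\pm|\lesa\frac A\rho,\qquad|\p_\rho b_\pm|+|\p_\rho c_\pm|\lesa\frac A{\rho^2}. $$
We integrate \eqref{eq:sigma} over $[\rho_1,\rho_2]\subset[1,T]$, and integrate by parts using the factors $e^{\mp2i\rho}$ and $e^{\mp4i\rho}$. For every $y$ this gives
$$ |\sigma_\pm(\rho_2)-\sigma_\pm(\rho_1)|\lesa\frac{A(\rho_1)}{\rho_1}+\frac{A(\rho_2)}{\rho_2}+\int_{\rho_1}^{\rho_2}\frac{A(s)}{s^2}\,ds. $$
In view of \eqref{eq:growth}, we obtain \eqref{eq:cauchy} for $\rho_2\les T$, with a constant independent of $T$.

Now take $\rho_1=1$. Since $|\sigma_\pm|=|a_\pm|$ and $M(1)\lesa\epsilon$, we conclude that $M\les C_1\epsilon$ on $[1,T]$, where $C_1$ is also independent of $T$. Choose $\epsilon_0$ so small that $M(1)$ and $C_1\epsilon$ are at most $\eta/2$. By continuity, $M\les\eta$ on all of $[1,\rho^*)$. Then \eqref{eq:growth} forces $\rho^*=\infty$, and the lemma follows.
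\end{proof}

\subsection{Asymptotic Behaviour}
By Lemma \ref{lem:int}, $\sigma_\pm(\rho)$ converges uniformly to a continuous function $\sigma_\pm^\infty$, with
$$ |\sigma_\pm^\infty|\lesa\epsilon,\qquad|\sigma_\pm(\rho)-\sigma_\pm^\infty|\lesa\epsilon\rho^{-\frac12}. $$
In particular $|a_\pm|^2=|\sigma_\pm^\infty|^2+\mc{O}(\epsilon^2\rho^{-\frac12})$. The integral
$$ \theta_\pm(y)=\int_1^\infty\Big(|a_\pm(s,y)|^2-|\sigma_\pm^\infty(y)|^2\Big)\frac{ds}{s} $$
therefore converges uniformly to a continuous real function, and
$$ \Theta_\pm=|\sigma_\pm^\infty|^2\ln\rho+\theta_\pm+\mc{O}\big(\epsilon^2\rho^{-\frac12}\big). $$
Define bounded continuous functions on $(-1,1)$ by $f_\pm(\tanh y)=e^{i\theta_\pm(y)}\sigma_\pm^\infty(y)$. Then
$$ a_\pm=e^{i\Theta_\pm}\sigma_\pm=e^{i|f_\pm(\frac xt)|^2\ln\rho}f_\pm\big(\tfrac xt\big)+\mc{O}\big(\epsilon\rho^{-\frac12}\big) $$
uniformly in $y$. Inserting this in \eqref{eq:invert} and dividing by $\sqrt{t\mp x}$ gives the expansions of $u$ and $v$. This completes the proof of Theorem \ref{thm:main}. \qed

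\begin{remark}\label{rem:phase}
The coefficient of the logarithmic phase is forced. The system \eqref{eq:UV} conserves the $L^2_y$ norm, and $\sigma_\pm$ converges in $L^2_y$ by \eqref{eq:cauchy}. Hence
$$ \|\sigma_+^\infty\|_{L^2}^2+\|\sigma_-^\infty\|_{L^2}^2=\tfrac12\|(U,V)(1)\|_{L^2}^2. $$
This is positive if, for instance, $U(1,0)=f(0)\neq0$, and then $f_+$ and $f_-$ do not both vanish identically. Suppose that the expansions also held with profiles $g_\pm$ and phases $\kappa|g_\pm|^2\ln\rho$, for some real $\kappa$. Along each ray we would have
$$ e^{i\kappa|g_\pm|^2\ln\rho}g_\pm-e^{i|f_\pm|^2\ln\rho}f_\pm\to0\qquad\text{as }\rho\to\infty. $$
Thus $|g_\pm|=|f_\pm|$, and $e^{i(\kappa-1)|f_\pm|^2\ln\rho}$ has a limit wherever $f_\pm\neq0$. This is possible only if $\kappa=1$.
\end{remark}

\end{document}
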